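\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Ded}{\operatorname{Ded}^*}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rs}{{\restriction}}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\SI}{\Sigma_{\mathrm I}}
\newcommand{\SII}{\Sigma_{\mathrm{II}}}
\newcommand{\SIII}{\Sigma_{\mathrm{III}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Layered Henkin constructions and\\ two transfer conjectures of Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}

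\begin{document}
\maketitle

\section{Introduction}

In Borges's story \emph{The Garden of Forking Paths} \cite{Borges}, the
characters of a certain novel never choose between alternatives. At each fork
they take all the roads. The Henkin constructions of Baldwin and Laskowski
\cite{BL} follow the same plan: a formula is asserted of finitely many nodes of
the binary tree, and from then on it binds every way of continuing those nodes to
branches. Here we lay out several such trees, one above another, in an ordered
model, and ask when forks in different trees can be taken in alternation. The
answer settles two conjectures that Shelah made in 1977.

A structure $M$ with distinguished unary predicates $Q,R$ has \emph{type}
$(\lambda,\mu,\chi)$ if $|M|=\lambda$, $|Q^M|=\mu$ and $|R^M|=\chi$. We write
$(\kappa_2,\kappa_1,\kappa_0)\to(\lambda,\mu,\chi)$ if every countable first order
theory with a model of the first type has a model of the second, and similarly
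for pairs. An ordered structure is \emph{$\lambda$-like} if it has size $\lambda$
and each element has fewer than $\lambda$ predecessors. We write
$\kappa\to\lambda$ if every countable theory with a $\kappa$-like model has a
$\lambda$-like model.

The classical transfer theorems measure the given model by the beth function.
Vaught \cite{Vaught} showed that cardinals which are far apart in the beth
hierarchy transfer to arbitrary ones. Keisler \cite{Keisler} proved that
$\kappa\to\lambda$ if $\kappa$ is a singular strong limit and $\lambda$ is
singular. Shelah \cite{Sh37,Sh49} discovered that gaps in the aleph hierarchy
suffice if the new model is small enough to be indexed by the branches of a tree.
He proved that $(\aleph_{\alpha+\omega},\aleph_\alpha)\to(\lambda,\chi)$ whenever
$\chi<\lambda<\Ded\chi$.\footnote{$\Ded\chi$ is the least $\lambda$ such that no
tree with at most $\chi$ nodes has $\lambda$ branches of the same height. Thus
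$\Ded\chi\le(2^\chi)^+$ and $\Ded\aleph_0=(2^{\aleph_0})^+$.} He then proposed
three extensions \cite[Conjecture 2]{Sh49}.
\begin{itemize}
\item[(A)] $(\aleph_{\alpha+\omega+\omega},\aleph_{\alpha+\omega},\aleph_\alpha)
\to(\lambda,\mu,\chi)$ whenever $\chi<\mu<\lambda<\Ded\chi$.
\item[(B)] $\kappa\to\lambda$ whenever $\kappa$ is a limit cardinal, $\lambda$ is
singular, and $\mu<\lambda<\Ded\mu$ for some $\mu$.\footnote{Shelah adds that
$\lambda$ need not be singular if $\kappa$ is weakly $\omega$-Mahlo. We do not
treat this addendum.}
\item[(C)] A sentence of $L_{\omega_1,\omega}$ with a model of size
$\aleph_{\omega_1}$ has a model of size $2^{\aleph_0}$.
\end{itemize}
Conjecture (C) is studied in \cite{Sh522} and \cite{BL}. Our subject is (A) and
(B), of which we know no earlier solution. Both hold vacuously under GCH, so the
issue is what happens when the continuum $\cc=2^{\aleph_0}$ is large.

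We show that \emph{each of {\rm(A)} and {\rm(B)} is independent of ZFC}. They
remain undecided if one assumes Martin's Axiom and
$\cc=\aleph_{\omega\cdot3+1}$ and fixes the whole continuum function
(Theorem~\ref{indep}). No large cardinals are used. We also decide both
conjectures in the usual models with large continuum, such as the Cohen and
random models. In every ccc extension of a model of GCH, (A) is true
(Theorem~\ref{Atrue}). In the same extensions, for limit $\kappa\le\cc$ and
singular $\lambda\le\cc$,
\[
\kappa\to\lambda\quad\text{fails exactly when}\quad\cf\kappa=\omega<\cf\lambda
\]
(Corollary~\ref{table}).

Several ingredients are borrowed. Commitments on finite antichains, their
liftings, and the Splitting condition are from \cite{BL}, which develops Shelah's
arguments. Generators arranged in layers go back to Keisler \cite{Keisler}. The
closest precedent for splitting in two sorts is the treatment of Borel rectangles
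in \cite{Sh522}, and the use of uncountably many copies of a point to survive ccc
forcing appears in \cite{Sh522,RS}. The forcing in Section~\ref{fail} is a version
for functions of Baumgartner's forcing for strongly almost disjoint families
\cite{Ba}.

Sections 2--5 set up the method. Section~2 is an overview, Section~3 lists what we
ask of the generators, and Section~4 reduces these demands to finite sequences of
splittings. Theorem~\ref{main} in Section~5 shows that the splittings can be
carried out. Section~6 derives the transfer theorems and a compactness theorem for
$\lambda$-like models. Section~7 gives the counterexamples.

\section{General strategy}\label{strategy}

All languages are countable and all limit cardinals are uncountable.

The two-cardinal construction of \cite[\S7.1]{BL} takes the Skolem hull of
generators $x_\eta$, $\eta\in2^\omega$. It demands that a term whose value falls
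in the small predicate depend on only finitely many bits of each index. The
demand is met one fork at a time: a variable is replaced by two copies that
satisfy the earlier commitments and give the same small values.

For three cardinals we need generators $y_\nu$ in $Q$ and generators $x_\eta$
above $Q$. Splitting a $y$ must preserve values in $R$, and splitting an $x$ must
preserve values in $Q$. Both trees fork infinitely often, so the two kinds of
splitting alternate. Suppose that a function $F$ takes values in $Q$. Splitting
$x$ commits us to $F(x,y)=F(x',y)$, and this must survive all later splittings of
$y$. So the functions $F(x,\cdot)$ and $F(x',\cdot)$ have to agree on many points.
\textbf{A large family of functions with small pairwise agreement blocks the
construction.} Section~\ref{fail} forces such a family. In a ccc extension of a
model of GCH, on the other hand, the ground model has large homogeneous sets, and
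these allow the splittings to be made in any order.

It is convenient to work with well-ordered models. Call $M$ an \emph{ordinal
structure} if its universe is a cardinal, the symbol $<$ denotes the usual order,
and $\mathrm{Th}(M)$ has Skolem functions. The following expansions show that
nothing is lost.

Given $M$ of type $(\kappa_2,\kappa_1,\kappa_0)$ with
$\kappa_0<\kappa_1<\kappa_2$, identify its universe with $\kappa_2$. Add the usual
order, constants $c_1=\kappa_0$ and $c_2=\kappa_1$, and bijections of $R$ onto
$c_1$ and of $Q$ onto $c_2$. Then Skolemize.

Given $M$ that is $\kappa$-like under $\prec$, choose a cofinal well-ordered chain
of proper initial segments, and well-order $M$ so that they remain initial
segments. This well-order $<$ has type $\kappa$, and there is a function $g$ with
$\forall v\forall w\,(v\prec w\to v<g(w))$. Add $<$ and $g$ and Skolemize. A model
of the expanded theory that is $\lambda$-like under $<$ is also $\lambda$-like
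under $\prec$.

\section{What we ask of the generators}

Throughout this section $T$ has Skolem functions and says that $<$ is a linear
order.

\subsection{Layers and similarity}

\begin{Definition}
A \emph{scheme} consists of a well-ordered set $J$ of \emph{layers}, a set $Z$ of
\emph{parameter} symbols that includes a symbol $b_i$ for each $i\in J$, and a
function $e\colon Z\to\omega$. The parameter $z$ \emph{enters} at $e(z)$, and
layer $i$ enters at $e(b_i)$. The \emph{generators} are symbols $x_{i,\eta}$ for
$i\in J$ and $\eta\in2^\omega$.

A tuple $\bar x=\langle x_{i_k,\eta_k}:k<r\rangle$ \emph{splits by} $\ell$ if the
pairs $(i_k,\eta_k\rs\ell)$ are distinct. In that case, $\bar x'$ is
\emph{similar to $\bar x$ mod $\ell$} if it yields the same sequence of pairs.
\end{Definition}

The \emph{basic type} $\Sigma$ of a scheme consists of the following formulas.
\begin{itemize}
\item[(S1)] $b_i\le x_{i,\eta}$; \ $x_{i,\eta}<b_j$ for $i<j$; \ and
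$x_{i,\eta}\ne x_{i,\eta'}$ for $\eta\ne\eta'$.
\item[(S2)] $\min(\tau(\bar z,\bar x),b_i)=\min(\tau(\bar z,\bar x'),b_i)$. Here
$\tau$ is a term, $\bar z$ is a tuple of parameters, and $\bar x,\bar x'$ differ
in just one place, which belongs to layer $i$. We require that $\bar x,\bar x'$ be
similar mod some $\ell$ by which all of $\bar z$ and all layers of $\bar x$ have
entered.
\end{itemize}
Thus layer $i$ is asymptotically similar, in the sense of \cite{BL}, as far as
values below $b_i$ are concerned.

\begin{Lemma}\label{count}
Let $\Sigma$ be realized in a model of $T$, and let $X_i\subseteq2^\omega$ for
$i\in J$. The Skolem hull of $Z\cup\{x_{i,\eta}:i\in J,\ \eta\in X_i\}$ has at most
$\aleph_0+|Z|+\sum_{j<i}|X_j|$ elements below $b_i$.
\end{Lemma}

\begin{proof}
Write such an element as $\tau(\bar z,\bar x)$, with no repetitions in $\bar x$.
Choose $\ell$ by which $\bar x$ splits and all its layers and $\bar z$ have
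entered. If $j\ge i$ then $b_j\ge b_i$. So by (S2) the value does not change when
we replace an entry $x_{j,\eta}$, $j\ge i$, by $x_{j,\eta'}$ with
$\eta'\rs\ell=\eta\rs\ell$. We can do this to one entry after another. Hence the
value is determined by $\tau$, $\bar z$, the entries from layers below $i$, and
the pairs $(j,\eta\rs\ell)$ for the other entries. Since $|J|\le|Z|$, the bound
follows.
\end{proof}

\subsection{Three cardinals}

Let $J=\{1,2\}$ and $Z=\{b_1,b_2\}\cup\{z_\zeta:\zeta<\chi\}$, with every
parameter entering at $0$. The type $\SI$ adds to $\Sigma$ the formulas $b_1=c_1$,
$b_2=c_2$, $z_\zeta<b_1$, and $z_\zeta\ne z_{\zeta'}$ for $\zeta\ne\zeta'$. Its
consistency with $T$ does not depend on the infinite cardinal $\chi$.

\begin{Proposition}\label{three}
Suppose $T\cup\SI$ is consistent and $\aleph_0\le\chi\le\mu\le\lambda<\Ded\chi$.
Then $T$ has a model of size $\lambda$ with $\chi$ elements below $c_1$ and $\mu$
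elements below $c_2$.
\end{Proposition}

\begin{proof}
If $\lambda\le\cc$, apply Lemma~\ref{count} with $|X_1|=\mu$ and $|X_2|=\lambda$.

In general, take a tree with at most $\chi$ nodes and at least $\lambda$ branches
of height $\delta$. Define $\SI'$ like $\SI$, using these branches in place of
$2^\omega$ and the node of $\eta$ at level $\ell<\delta$ in place of
$\eta\rs\ell$. Given finitely many branches, let $\ell_1<\dots<\ell_s$ be the
levels at which two of them first differ. Code each branch by $s$ binary blocks of
a fixed length followed by zeros, where block $k$ codes its node at level
$\ell_k$. Tuples similar mod $\ell$ receive codes that are similar mod the total
length of the blocks with $\ell_k\le\ell$. So every finite subset of $\SI'$ is,
after renaming, a subset of $\SI$, and $T\cup\SI'$ is consistent. The count in
Lemma~\ref{count} goes through because there are at most $\chi$ nodes and
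$|Z|=\chi$.
\end{proof}

\subsection{$\lambda$-like orders}

Now let $J$ be an infinite regular cardinal and $Z=\{b_i:i\in J\}$. To make the
$b_i$ cofinal in the hull we use formulas
\begin{itemize}
\item[(S3)] $\tau(\bar b,\bar x)<b_j$, where $j>0$ and all entries of $\bar b$ and
$\bar x$ belong to layers below $j$.
\end{itemize}
There are two versions.

\step{Uniform bounds.} Every $b_i$ enters at $0$. The type $\SII$ consists of
$\Sigma$ and all instances of (S3).

\step{Delayed bounds.} Here $J=\omega$ and $b_i$ enters at $i$. The type $\SIII$
consists of $\Sigma$ and the instances of (S3) in which $\bar x$ splits by $j$.

\begin{Proposition}\label{like}
Let $\lambda\le\cc$ be singular and $J=\cf\lambda$. If $T\cup\SII$ is consistent,
or if $J=\omega$ and $T\cup\SIII$ is consistent, then $T$ has a $\lambda$-like
model.
\end{Proposition}

\begin{proof}
Choose $X_i\subseteq2^\omega$ whose sizes increase with supremum $\lambda$, and
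form the hull in Lemma~\ref{count}. It has size $\lambda$, and each $b_i$ has
fewer than $\lambda$ predecessors in it. In either version, every
$\tau(\bar b,\bar x)$ lies below $b_j$ for all large enough $j$.
\end{proof}

\section{Commitments on finite antichains}

Fix a scheme. A \emph{stage} consists of a finite set of parameters and, for each
$b_i$ among them, a finite maximal antichain $\Lambda_i\subseteq2^{<\omega}$. Its
\emph{variables} are symbols $x_{i,a}$ for $a\in\Lambda_i$, ordered first by layer
and then lexicographically. A \emph{commitment} is a formula in the parameters and
variables of a stage. A \emph{lifting} to a later stage replaces each $x_{i,a}$ by
a variable $x_{i,a'}$ of that stage such that $a'$ extends $a$.

\begin{Definition}
Let $\varphi$ be a commitment, let $x_{i,a}$ be a variable of its stage, and let
$\Theta$ be a finite set of terms in the variables and parameters of the stage.
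Replace $a$ in $\Lambda_i$ by $a0$ and $a1$, and let $h_0,h_1$ be the two liftings
to the new stage. The \emph{splitting} of $\varphi$ at $x_{i,a}$, relative to
$\Theta$, is
\[
\varphi^*\ :=\ h_0\varphi\wedge h_1\varphi\wedge
\bigwedge_{t\in\Theta}\min(h_0t,b_i)=\min(h_1t,b_i).
\]
\end{Definition}

\begin{Definition}
Fix $n<\omega$, a finite set $\TT$ of terms, and a finite $Z_0\subseteq Z$. An
\emph{instance} of $\TT$ at a stage is obtained by substituting variables and
parameters of the stage for the variables of a term in $\TT$. A \emph{run} starts
from the empty stage and a true formula. For $\ell=0,\dots,n$ it does the
following.
\begin{enumerate}
\item \textbf{Opening.} Admit the parameters of $Z_0$ that enter at $\ell$. Give
each new layer the antichain $2^\ell$. Possibly add a conjunct to the commitment.
\item \textbf{Splitting.} If $\ell<n$, split the variables $x_{i,a}$ with
$a\in2^\ell$ one at a time, each time relative to all current instances of $\TT$.
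\end{enumerate}
\end{Definition}

Each commitment of a run implies every lifting of every earlier one. This is
immediate by induction from the form of $\varphi^*$.

\begin{Lemma}\label{run}
Let $\Sigma_0$ be a finite set of instances of {\rm(S2)}. Suppose that $\TT$
contains their terms, and that $Z_0$ contains their parameters and the $b_i$ for
their layers. Suppose that all of $Z_0$ enters by $n$, and that distinct branches
occurring in $\Sigma_0$ have distinct restrictions to $n$. Then the last
commitment of any run implies $\Sigma_0$, with $x_{i,\eta}$ read as
$x_{i,\eta\rs n}$.
\end{Lemma}

\begin{proof}
Consider an instance in which $\bar x,\bar x'$ are similar mod $\ell$ and differ
in the entries $x_{i,\eta}$, $x_{i,\eta'}$. Let $a$ be the longest common initial
segment of $\eta$ and $\eta'$, so $\ell\le|a|<n$. By symmetry, assume that $\eta$
extends $a0$. When the run splits $x_{i,a}$, all layers and parameters of the
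instance are present. Since $\bar x$ splits by $\ell$, its entries lie above
distinct variables of that stage. Replacing each entry by the variable below it
turns $\tau(\bar z,\bar x)$ into an instance $t$ of $\TT$. The splitting commits to
$\min(h_0t,b_i)=\min(h_1t,b_i)$, and the required formula is a lifting of this one.
\end{proof}

\section{Realizing the commitments}

In this section $V$ satisfies GCH, $\mathbb P\in V$ is ccc, and $\dot M$ is a name
for an ordinal structure with universe $\kappa$. We work in $V$ and fix a
condition $p_0$. Only the Splitting condition of \cite{BL} needs attention. Skolem
functions supply the Henkin witnesses, and compactness will complete the diagram.

\begin{Definition}
A \emph{frame} for a stage interprets the parameters by ordinals below $\kappa$,
with each $b_i$ infinite. It also gives each layer a set
$A_i\subseteq\kappa\setminus b_i$, with $A_i\subseteq b_j$ for $i<j$. The frame has
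\emph{height} $m$ if $|A_i|\ge|b_i|^{+m}$ for all $i$. A \emph{subframe} shrinks
the sets $A_i$ and keeps the parameters.

An \emph{assignment} is a strictly increasing map on the variables of the stage
that sends layer $i$ into $A_i$. The frame \emph{supports} $\varphi$ if for every
assignment $\bar a$, some extension of $p_0$ forces $\dot M\models\varphi(\bar a)$.
\end{Definition}

The extension of $p_0$ may depend on $\bar a$. Support clearly passes to
subframes. In the next three lemmas, $r$ is the number of variables of the stage.

\begin{Lemma}[Thinning]\label{thin}
Suppose a frame has height $m+r+1$, and $F$ is a function on its assignments with
at most $|b_i|$ values. Then on some subframe of height $m$, the value $F(\bar a)$
depends only on the entries of $\bar a$ in layers below $i$.
\end{Lemma}

\begin{proof}
Treat the layers $j\ge i$ from the top down. Suppose $F$ no longer depends on the
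layers above $j$, and let layer $j$ have $s\le r$ variables. Color each
$s$-element subset of $A_j$ by the function it induces from the entries in lower
layers to the values of $F$. Those entries are ordinals below $b_j$, so there are
at most $2^{|b_j|}=|b_j|^+$ colors. Put $\nu=|b_j|^{+(m+1)}$. Then
$|A_j|\ge\nu^{+s}$. Under GCH, the Erd\H os--Rado theorem \cite{ER} gives
$\nu^{+s}\to(\nu^+)^s_\nu$. Replace $A_j$ by a homogeneous set of size $\nu^+$.
\end{proof}

\begin{Lemma}[Splitting]\label{split}
Let $m\ge2$. If a frame of height $m+2r+3$ supports $\varphi$, then each splitting
$\varphi^*$ of $\varphi$ is supported by a subframe of height $m$.
\end{Lemma}

\begin{proof}
Let $\varphi^*$ be the splitting at $x_{i,a}$ relative to $\Theta$. For each
assignment $\bar a$, choose an extension $p(\bar a)$ of $p_0$ that forces
$\varphi(\bar a)$ and decides $\min(t(\bar a),b_i)$ for all $t\in\Theta$. Let
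$F(\bar a)$ list the decided values. There are at most $|b_i|$ such lists. By
Lemma~\ref{thin} we may assume that $F$ depends only on the layers below $i$, at a
cost of $r+1$ in height.

Next color each assignment $\bar a^*$ for the new stage according to whether some
extension of $p_0$ forces $\varphi^*(\bar a^*)$. Apply Lemma~\ref{thin} with the
lowest layer, at a cost of $r+2$. We obtain a subframe of height $m$ on which this
color is constant. It remains to find one $\bar a^*$ in it for which
$\varphi^*(\bar a^*)$ can be forced.

The sets of the subframe have size at least $\aleph_2$. So it has assignments
$\bar a^\xi$, $\xi<\omega_1$, for the old stage that differ only at $x_{i,a}$ and
whose values there increase with $\xi$. By the ccc there are $\xi<\xi'$ such that
$p(\bar a^\xi)$ and $p(\bar a^{\xi'})$ have a common extension $q$. Give $x_{i,a0}$
and $x_{i,a1}$ the values of $x_{i,a}$ under $\bar a^\xi$ and $\bar a^{\xi'}$, and
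keep the other values. The two new variables are adjacent, so this is an
assignment $\bar a^*$. Since $F(\bar a^\xi)=F(\bar a^{\xi'})$, the condition $q$
forces $\varphi^*(\bar a^*)$.
\end{proof}

\begin{Lemma}[Bounding]\label{bound}
Suppose a frame has height $m+r+1$ and its sets are bounded in $\kappa$. Let
$\Theta$ be a finite set of terms in the variables and parameters of its stage.
\begin{enumerate}
\item If $\cf\kappa=\omega$ and the frame supports $\varphi$, then for some
$b<\kappa$ a subframe of height $m$ supports
$\varphi\wedge\bigwedge_{t\in\Theta}t<b$.
\item Suppose $\cf\kappa>\omega$, and either $\kappa$ is regular or
$\cf\kappa\le|b_i|$ for the lowest layer $i$. Then there are $b<\kappa$ and a
subframe of height $m$ such that every condition forces $t(\bar a)<b$, for all
$t\in\Theta$ and all assignments $\bar a$ in the subframe.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a cofinal set $C\subseteq\kappa$ of size $\cf\kappa$. For (1), choose
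$F(\bar a)\in C$ such that some extension of $p_0$ forces both $\varphi(\bar a)$
and $t(\bar a)<F(\bar a)$ for all $t\in\Theta$. Lemma~\ref{thin} makes $F$
constant.

For (2), the ccc leaves only countably many possible values for each $t(\bar a)$.
Choose $F(\bar a)\in C$ above all of them. If $\kappa$ is regular, $F$ is bounded
because there are fewer than $\kappa$ assignments. Otherwise Lemma~\ref{thin}
makes $F$ constant.
\end{proof}

\begin{Theorem}\label{main}
In a ccc extension of a model of GCH, let $M$ be an ordinal structure with
universe $\kappa$.
\begin{enumerate}
\item If $\kappa=\aleph_{\alpha+\omega+\omega}$, $c_1=\aleph_\alpha$ and
$c_2=\aleph_{\alpha+\omega}$, then $\SI$ is finitely satisfiable in $M$.
\item If $\kappa$ is a limit cardinal and $\cf\kappa>\omega$, then $\SII$ is
finitely satisfiable in $M$, for every $J$.
\item If $\kappa$ is a limit cardinal and $\cf\kappa=\omega$, then $\SIII$ is
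finitely satisfiable in $M$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix a finite part $\Sigma_0$ of the type. Choose $\TT$, $Z_0$ and $n$ as in
Lemma~\ref{run}, large enough for all the formulas in $\Sigma_0$. After replacing
$x_{i,\eta}$ by $x_{i,\eta\rs n}$, the set $\Sigma_0$ belongs to $V$. Let $\dot M$
be a name for $M$ and let $p_0$ be any condition forcing the hypotheses. By
density, it suffices to find an extension of $p_0$ forcing that $\Sigma_0$ is
realized.

In each case we produce a run and a frame of height $2$ that supports its last
commitment. Take any assignment in that frame, and an extension of $p_0$ forcing
the commitment for it. Then the instances of (S2) hold by Lemma~\ref{run}, and
(S1) holds for every assignment. So only the remaining formulas of $\Sigma_0$ need
checking.

The number of applications of Lemmas~\ref{split} and \ref{bound} below, and the
number of variables in each, depend only on $n$ and $Z_0$. Hence we can fix $m^*$
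in advance so that the height never falls below $2$, provided each layer starts
with $|A_i|\ge|b_i|^{+m^*}$.

\step{Three cardinals.} Put $b_1=c_1$, $b_2=c_2$, $A_1=[c_1,c_2)$ and
$A_2=[c_2,\kappa)$. Interpret the $z_\zeta\in Z_0$ by distinct natural numbers.
This frame has height $m^*$ and satisfies the additional formulas of $\SI$. Carry
out the run by Lemma~\ref{split}.

\step{Uniform bounds.} We may assume $b_0\in Z_0$. Choose $b_0$ infinite, and at
least $\cf\kappa$ if $\kappa$ is singular. Whenever a $b_j$ has been chosen, start
layer $j$ with $A_j=[b_j,|b_j|^{+m^*})$. This set is bounded in $\kappa$ because
$\kappa$ is a limit cardinal.

Choose the remaining $b_j\in Z_0$ in increasing order. Consider the stage made up
of the earlier layers, each with the antichain $2^n$. Apply Lemma~\ref{bound}(2)
to all instances of $\TT$ at that stage. Take $b_j$ above the resulting bound and
above the earlier sets $A_i$. When all layers are in place, carry out the run by
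Lemma~\ref{split}. The final assignment lies in the sets just constructed, so it
satisfies the instances of (S3) in $\Sigma_0$.

\step{Delayed bounds.} We may assume $Z_0=\{b_0,\dots,b_n\}$. Put $b_0=\omega$, and
start each layer with a set $A_j$ as in the preceding case. This time the frame
grows during the run. The splittings are made by Lemma~\ref{split}. Just before
layer $j>0$ opens, the layers $i<j$ all have the antichain $2^j$. Apply
Lemma~\ref{bound}(1) to the current commitment and the set $\Theta$ of all current
instances of $\TT$. Take $b_j$ above the resulting bound and above the earlier
sets $A_i$. Open layer $j$, adding the conjunct $\bigwedge_{t\in\Theta}t<b_j$. The
enlarged frame supports the new commitment, which does not mention the new
variables. Each instance of (S3) in $\Sigma_0$ has a tuple that splits by its $j$.
It is therefore a lifting of one of these inequalities, and follows from the last
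commitment.
\end{proof}

\section{Applications I -- When do the transfers hold?}

\subsection{Three cardinals}

\begin{Theorem}\label{Atrue}
Conjecture {\rm(A)} holds in every ccc extension of a model of GCH.
\end{Theorem}

\begin{proof}
Expand the given model to an ordinal structure as in Section~\ref{strategy}. By
Theorem~\ref{main}(1), its theory is consistent with $\SI$. Apply
Proposition~\ref{three}.
\end{proof}

For contrast, we record what can be had in ZFC by applying Shelah's combinatorial
theorem twice. We use that theorem in the following form; see also
\cite[\S7.1]{BL}.

\begin{Fact}[Shelah \cite{Sh49}]\label{shelah}
For every $n$ there is $m\ge1$ with this property. Suppose $\nu$ is infinite,
$|A|\ge\nu^{+m}$, and $F$ colors the finite sequences from $A$ with $\nu$ colors.
Then there are distinct $a_s\in A$, $s\in2^n$, such that
$F(a_{s_1},\dots,a_{s_k})=F(a_{t_1},\dots,a_{t_k})$ whenever, for some $\ell\le n$,
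the $s_j\rs\ell$ are distinct and $s_j\rs\ell=t_j\rs\ell$ for all $j$.
\end{Fact}

\begin{Proposition}\label{zfc}
If $\aleph_{\alpha+\omega}^{\aleph_{\alpha+m}}<\aleph_{\alpha+\omega+\omega}$ for all
$m<\omega$, then {\rm(A)} holds for $\alpha$.
\end{Proposition}

\begin{proof}
Let $M$ be an ordinal structure as in Theorem~\ref{main}(1). Given a finite part
of $\SI$, interpret its parameters as in that proof. Choose $n$ separating its
branches, and take $m$ from Fact~\ref{shelah}. Fix $A_1\subseteq[c_1,c_2)$ of size
$\aleph_{\alpha+m}$. Let $t$ range over terms with the chosen parameters.

Color each sequence $\bar a$ from $[c_2,\kappa)$ by the function
$(t,\bar y)\mapsto\min(t(\bar y,\bar a),c_2)$, where $\bar y$ ranges over sequences
from $A_1$. The number $\nu$ of colors satisfies $\nu^{+m}<\kappa$ by hypothesis.
So Fact~\ref{shelah} gives values for layer $2$. Now color each sequence $\bar y$
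from $A_1$ by the function $(t,\bar a)\mapsto\min(t(\bar y,\bar a),c_1)$, where
$\bar a$ ranges over sequences of those values of length at most $2^n$. For the
finitely many relevant $t$ this uses at most $\aleph_\alpha$ colors, and
Fact~\ref{shelah} gives values for layer $1$. Together they satisfy (S1) and (S2).
Apply Proposition~\ref{three}.
\end{proof}

\subsection{Limit cardinals}

\begin{Theorem}\label{Btrue}
In a ccc extension of a model of GCH, let $\kappa$ be a limit cardinal and let
$\lambda\le\cc$ be singular. If $\cf\kappa>\omega$ or $\cf\lambda=\omega$, then
$\kappa\to\lambda$.
\end{Theorem}

\begin{proof}
Expand the given model to an ordinal structure. If $\cf\kappa>\omega$, use
Theorem~\ref{main}(2) with $J=\cf\lambda$. Otherwise $\cf\kappa=\cf\lambda=\omega$,
and we use Theorem~\ref{main}(3). In both cases Proposition~\ref{like} applies.
\end{proof}

Keisler's theorem yields compactness and axiomatizability at singular strong
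limits. We obtain the same conclusions below the continuum.

\begin{Corollary}
In a ccc extension of a model of GCH, let $\lambda\le\cc$ be singular. A countable
theory has a $\lambda$-like model if each finite subtheory has one. The set of
sentences true in all $\lambda$-like models is recursively enumerable.
\end{Corollary}

\begin{proof}
Let $T$ be a theory with a distinguished linear order $\prec$. Form $T^*$ by adding
a linear order $<$, the axiom for $g$ from Section~\ref{strategy}, and Skolem
axioms. Let $\Gamma$ be $\SIII$ if $\cf\lambda=\omega$, and $\SII$ with
$J=\cf\lambda$ otherwise. By Theorem~\ref{main} and Proposition~\ref{like}, $T$ has
a $\lambda$-like model if and only if $T^*\cup\Gamma$ is consistent. Both claims
follow, since the finite subsets of $\Gamma$ can be listed effectively up to
renaming.
\end{proof}

\section{Applications II -- When do they fail?}\label{fail}

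Two functions on a cardinal $\rho$ are \emph{eventually different} if the set where
they agree is bounded in $\rho$. Each counterexample below is a sentence whose
models of the wrong type would contradict the next lemma. The argument is
Baumgartner's \cite{Ba}.

\begin{Lemma}\label{few}
Let $W$ be a ccc extension of $V'$, let $\rho$ be regular and uncountable, and let
$\nu\ge\rho$. In $W$, every family of pairwise eventually different functions
$\rho\to\nu$ has size at most $(2^\nu)^{V'}$.
\end{Lemma}

\begin{proof}
Work in $V'$, and suppose $p$ forces that $\dot f_\xi$, $\xi<(2^\nu)^+$, are
pairwise eventually different. By the ccc, for each pair $\xi\ne\xi'$ there is
$\beta<\rho$ such that $p$ forces $\dot f_\xi(\beta)\ne\dot f_{\xi'}(\beta)$. Since
$(2^\nu)^+\to(\nu^+)^2_\nu$, one $\beta$ works for all pairs from a set of size
$\nu^+$. Then $p$ forces that $\nu^+$ injects into $\nu$, which is impossible.
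\end{proof}

\subsection{Changing the cofinality}

\begin{Theorem}\label{cofinality}
In a ccc extension of a model of GCH, let $\kappa\le\cc$ be a limit cardinal of
cofinality $\omega$. Then $\kappa\not\to\lambda$ for every singular $\lambda$ of
uncountable cofinality.
\end{Theorem}

\begin{proof}
Fix distinct reals $\eta_\xi$, $\xi<\kappa$. Expand $(\kappa,<)$ by the constant
$c=\omega$, an increasing cofinal map $s\colon\omega\to\kappa$, and a function $F$
such that $F(\xi,k)\in\omega$ codes $\eta_\xi\rs k$. This structure satisfies:
\begin{itemize}
\item $s$ maps $I=\{v:v<c\}$ increasingly onto a cofinal set;
\item each $F(\xi,\cdot)$ maps $I$ into $I$;
\item for $\xi\ne\xi'$, the functions $F(\xi,\cdot)$ and $F(\xi',\cdot)$ differ at
every point of some nonempty final segment of $I$.
\end{itemize}
Suppose a $\lambda$-like model satisfies these statements. Its order is the union
of a cofinal chain of initial segments whose sizes approach $\lambda$ without
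reaching it. So the order has cofinality $\rho=\cf\lambda$, and therefore so does
$I$. Put $\nu=|I|<\lambda$. Restricting the $F(\xi,\cdot)$ to a cofinal
$\rho$-sequence gives $\lambda$ eventually different functions $\rho\to\nu$. As
$\nu^+<\lambda$, this contradicts Lemma~\ref{few}.
\end{proof}

With Theorem~\ref{Btrue} this gives a complete answer below the continuum.

\begin{Corollary}\label{table}
In a ccc extension of a model of GCH, let $\kappa\le\cc$ be a limit cardinal and
let $\lambda\le\cc$ be singular. Then $\kappa\to\lambda$ fails if and only if
$\cf\kappa=\omega<\cf\lambda$. In particular, {\rm(B)} is false there whenever
$\cc\ge\aleph_{\omega_1}$.
\end{Corollary}

\subsection{Functions with small agreement}

Theorem~\ref{cofinality} leaves intact both (A) and the case of (B) in which the
two cofinalities agree. To refute these we force the obstacle described in
Section~\ref{strategy}. The idea of cutting down the agreement one cardinal at a
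time is due to Baumgartner \cite{Ba}. We include a proof because we need functions
that respect all the cardinals $\aleph_{\alpha+k+1}$ at once.

\begin{Lemma}\label{forcing}
Assume GCH and fix $\alpha$. Put $\mu_k=\aleph_{\alpha+k+1}$ for $k<\omega$,
$\mu_\omega=\aleph_{\alpha+\omega}$, and $\theta=\aleph_{\alpha+\omega+\omega}$.
There is a cardinal preserving extension $V_1$ in which:
\begin{enumerate}
\item there are functions $f_\xi\colon\mu_\omega\to\mu_\omega$, $\xi<\theta$, that
map each $\mu_k$ into itself, any two of which agree on at most $\aleph_\alpha$
points;
\item $2^\nu=\nu^+$ for infinite $\nu\le\aleph_\alpha$ and for $\nu>\theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $y<\mu_\omega$ let $n(y)$ be the least $n$ with $y<\mu_n$. Let
$D_k=\{y<\mu_\omega:n(y)\ge k\}$.

\step{The forcing.} A condition $p\in\BB_k$ consists of sets $u_j,d_j$ and
functions $p_j\colon u_j\times d_j\to\mu_j$, for $k\le j<\omega$, such that
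\[
u_j\subseteq u_{j+1}\subseteq\theta,\qquad d_j\subseteq D_j,\qquad
d_j\cap D_{j+1}\subseteq d_{j+1},\qquad |u_j|,|d_j|<\mu_j .
\]
For $(\xi,y)\in u_j\times d_j$ the sequence
$p[j,\xi,y]=\langle p_l(\xi,y):j\le l\le n(y)\rangle$ is then defined. A condition
$q$ extends $p$ if it enlarges all these sets and functions, and for every $j$,
\[
q[j,\xi,y]\ne q[j,\xi',y]\quad\text{whenever $\xi\ne\xi'$ are in $u^p_j$ and
$y\in d^q_j\setminus d^p_j$.}\tag{$*$}
\]
This relation is transitive. A chain of successive extensions of length less than
$\mu_k$ has its union as a common extension. Let $V_1$ be the extension by
$\BB=\BB_0$.

Suppose $u\subseteq\theta$ and $d\subseteq\mu_\omega$ have size less than $\mu_k$.
Any condition in $\BB_k$ can be extended by adding $u$ to every $u_j$ and
$d\cap D_j$ to every $d_j$. For each $y$ new to $d_j$, choose the values
$q_j(\xi,y)$ pairwise distinct as $\xi$ varies, and choose the other new values
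arbitrarily. So $\BB_k$ adds total functions
$g_j\colon\theta\times D_j\to\mu_j$ for $j\ge k$. For $\xi\ne\xi'$ put
\[
E_k(\xi,\xi')=\{y<\mu_\omega:\ g_j(\xi,y)=g_j(\xi',y)\text{ whenever }
k\le j\le n(y)\}.
\]
If $p$ is in the generic filter and $\xi,\xi'\in u^p_k$, then $(*)$ gives
$E_k(\xi,\xi')\subseteq d^p_k\cup(\mu_\omega\setminus D_k)$. Hence
\[
|E_0(\xi,\xi')|\le\aleph_\alpha\qquad\text{and}\qquad
|E_{k+1}(\xi,\xi')|\le\mu_k .
\]
Let $f_\xi(y)$ code $\langle g_j(\xi,y):j\le n(y)\rangle$ by an ordinal below
$\mu_{n(y)}$, using a fixed injection for each length. Then $f_\xi$ and $f_{\xi'}$
agree exactly on $E_0(\xi,\xi')$. This proves (1), once we know that cardinals are
preserved.

\step{Factoring.} Fix $k$. In the extension by $\BB_{k+1}$, let $\RR_k$ consist of
the ground model sequences $\langle u_j,d_j,r_j:j\le k\rangle$ that obey the rules
above. Order it by enlargement and $(*)$, reading the values at levels $l>k$ from
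$g_l$. Cutting a condition after level $k$ maps $\BB$ into $\BB_{k+1}*\dot\RR_k$.
The upper part of a condition decides all the values of the $g_l$ that its lower
part refers to, so this map is an order embedding. Its range is dense: given
$(s,\dot r)$, extend $s$ to decide $\dot r=r$, and then add $u^r_k$ and $d^r_k$ to
it as above.

\step{The forcing $\RR_k$ is $\mu_{k+1}$-cc.} Since $\BB_{k+1}$ adds no
$\mu_k$-sequences of ordinals, in its extension we still have $\mu_k^+=\mu_{k+1}$
and $\mu_k^{<\mu_k}=\mu_k$. Take $\mu_{k+1}$ conditions $r\in\RR_k$, and put
$u^r=u^r_k$ and $d^r=\bigcup_{j\le k}d^r_j$. We may assume that the $u^r$ and the
$d^r$ form $\Delta$-systems with roots $u^*$ and $d^*$. We may also assume that
$u^r_j\cap u^*$, $d^r_j\cap d^*$ and $r_j\rs(u^*\times d^*)$ do not depend on $r$.
The set
\[
E=\mu_k\cup\bigcup\{E_{k+1}(\xi,\xi'):\xi\ne\xi'\text{ in }u^*\}
\]
has size $\mu_k$, and the sets $d^r\setminus d^*$ are pairwise disjoint. So there
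are two conditions $r,r'$ in the family for which these sets miss $E$.

Define $t$ by $u^t_j=u^r_j\cup u^{r'}_j$, $d^t_j=d^r_j\cup d^{r'}_j$ and
$t_j\supseteq r_j\cup r'_j$. At level $k$, fill the remaining places with pairwise
distinct values not taken by $r_k$ or $r'_k$. At lower levels fill them
arbitrarily. By symmetry it suffices to check $(*)$ for $t$ over $r$.

Let $j\le k$, let $\xi\ne\xi'$ be in $u^r_j$, and let
$y\in d^{r'}_j\setminus d^r_j$. Then $y\notin d^*$, so $y\notin d^r$ and
$y\notin E$. In particular $n(y)>k$, and so $y\in d^{r'}_k$. If
$\xi,\xi'\in u^*$, then $y\notin E_{k+1}(\xi,\xi')$, so the two sequences differ at
a level above $k$. Otherwise, say $\xi\notin u^*$. Then $(\xi,y)$ is in the domain
of neither $r_k$ nor $r'_k$, and so $t_k(\xi,y)\ne t_k(\xi',y)$.

\step{Cardinals.} Closure preserves the cardinals up to $\mu_0$. By the
factorization, a regular cardinal above $\mu_k$ has cofinality above $\mu_k$ in
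$V_1$. Therefore every $\mu_{k+1}$ is preserved, and so is $\mu_\omega$. So is
$\mu_\omega^+$, since otherwise its cofinality would be at most some $\mu_k$.

Finally, $\BB$ is $\mu_\omega^{++}$-cc. Given $\mu_\omega^{++}$ conditions, use GCH
to make the sets $\bigcup_ju_j$ a $\Delta$-system. Then find two conditions that
have the same $\langle d_j:j<\omega\rangle$ and the same restriction to the root.
Their union extends both, because no $d_j$ grows.

Statement (2) follows from closure for $\nu\le\aleph_\alpha$. For $\nu>\theta$ it
follows by counting names, as $|\BB|=\theta^+$.
\end{proof}

\begin{Theorem}\label{false}
Let $V_1$ be as in Lemma~\ref{forcing}. The following hold in every ccc extension
of $V_1$.
\begin{enumerate}
\item $(\aleph_{\alpha+\omega+\omega},\aleph_{\alpha+\omega},\aleph_\alpha)\not\to
(\mu^{++},\mu,\aleph_0)$ for every uncountable regular $\mu$ such that
$\mu\le\aleph_\alpha$ or $\mu>\theta$.
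\item If $\alpha=0$, then $\aleph_\omega\not\to\aleph_{\omega\cdot3}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Take the structure on $\theta$ with $Q=\mu_\omega$, $R=\aleph_\alpha$,
$F(\xi,y)=f_\xi(y)$, and a ternary function $H$ that witnesses the following
sentence.
\begin{quote}
Each $F(\xi,\cdot)$ maps $Q$ into $Q$. For $\xi\ne\xi'$, the function
$H(\xi,\xi',\cdot)$ maps $\{y\in Q:F(\xi,y)=F(\xi',y)\}$ injectively into $R$.
\end{quote}
A model of this sentence of type $(\mu^{++},\mu,\aleph_0)$ gives $\mu^{++}$
functions $\mu\to\mu$, any two of which agree on only countably many points. They
are eventually different. Since $2^\mu=\mu^+$ in $V_1$, this contradicts
Lemma~\ref{few}.

(2) Take $(\aleph_\omega,<)$ with the constant $c=\omega$, with
$F(\xi,y)=f_\xi(y)$ for $\xi<\aleph_\omega$, and with a function $H$ that witnesses
the following sentence.
\begin{quote}
For every $a$ there is $b$ such that $F(\xi,y)<b$ for all $\xi$ and all $y<a$. For
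$\xi\ne\xi'$, the function $H(\xi,\xi',\cdot)$ maps $\{y:F(\xi,y)=F(\xi',y)\}$
injectively into $\{v:v<c\}$.
\end{quote}
Suppose this has a $\lambda$-like model, where $\lambda=\aleph_{\omega\cdot3}$.
Choose an uncountable regular $\rho<\lambda$ that exceeds the number of
predecessors of $c$. Choose $a$ with at least $\rho$ predecessors, and a
corresponding $b$. Choose a cardinal $\nu<\lambda$ above $\rho$, $\theta$ and the
number of predecessors of $b$. Restricting the $F(\xi,\cdot)$ to $\rho$
predecessors of $a$ gives $\lambda$ eventually different functions $\rho\to\nu$.
But $(2^\nu)^{V_1}=\nu^+<\lambda$, contradicting Lemma~\ref{few}.
\end{proof}

\subsection{Independence}

\begin{Theorem}\label{indep}
Assume GCH, and let $\sigma>\aleph_{\omega\cdot3}$ be regular. There are cardinal
preserving extensions $W_0$ and $W_1$, both satisfying Martin's Axiom and
$2^\nu=\max(\sigma,\nu^+)$ for all infinite $\nu$, with these properties.
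\begin{enumerate}
\item In $W_0$, {\rm(A)} holds, and {\rm(B)} holds for all $\lambda$ of cofinality
$\omega$. If $\sigma<\aleph_{\omega_1}$, then {\rm(B)} holds in full.
\item In $W_1$, {\rm(A)} fails for $\alpha=0$ and $\chi=\aleph_0$, and {\rm(B)}
fails for $\kappa=\aleph_\omega$ and $\lambda=\aleph_{\omega\cdot3}$.
\end{enumerate}
In particular, if ZFC is consistent, then each of {\rm(A)} and {\rm(B)} is
independent of $\mathrm{ZFC}+\mathrm{MA}+\cc=\aleph_{\omega\cdot3+1}$.
\end{Theorem}

\begin{proof}
Let $V_1$ be given by Lemma~\ref{forcing} with $\alpha=0$. In both $V$ and $V_1$ we
have $\sigma^{<\sigma}=\sigma$, and GCH holds from $\sigma$ on. So over each there
is a ccc forcing of size $\sigma$ for $\mathrm{MA}+\cc=\sigma$ \cite{ST}. Call the
extensions $W_0$ and $W_1$. They have the stated continuum function.

In $W_0$, (A) holds by Theorem~\ref{Atrue}. If $\lambda$ is singular and
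$\mu<\lambda<\Ded\mu$, then $\lambda\le2^\mu=\max(\sigma,\mu^+)$, and so
$\lambda\le\cc$. Thus Theorem~\ref{Btrue} gives (B) when $\cf\lambda=\omega$. Every
singular cardinal below $\aleph_{\omega_1}$ has cofinality $\omega$.

In $W_1$, apply Theorem~\ref{false} with $\mu=\aleph_{\omega\cdot2+1}$. Both
$\mu^{++}$ and $\aleph_{\omega\cdot3}$ are below $\cc<\Ded\aleph_0$, so the two
failures are counterexamples to (A) and (B).
\end{proof}

\begin{Remark}
Conjecture (A) can also fail with a small continuum. Take $\alpha\ge1$ and add
$\aleph_3$ Cohen reals to $V_1$. Then $\cc=\aleph_3$, and Theorem~\ref{false}(1)
gives
\[
(\aleph_{\alpha+\omega+\omega},\aleph_{\alpha+\omega},\aleph_\alpha)\not\to
(\aleph_3,\aleph_1,\aleph_0).
\]
Our arguments do not decide whether (A) can fail for the target
$(\aleph_2,\aleph_1,\aleph_0)$ when $\cc\ge\aleph_2$. Nor do they decide whether
(B) is consistent with $\cc\ge\aleph_{\omega_1}$.
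\end{Remark}

\begin{thebibliography}{99}

\bibitem{BL} J.~T. Baldwin and M.~C. Laskowski, Henkin constructions of models
with size continuum, \emph{Bull. Symb. Log.} 25 (2019), 1--33.

\bibitem{Ba} J.~E. Baumgartner, Almost-disjoint sets, the dense set problem and
the partition calculus, \emph{Ann. Math. Logic} 9 (1976), 401--439.

\bibitem{Borges} J.~L. Borges, The garden of forking paths, in \emph{Ficciones},
Grove Press, 1962.

\bibitem{ER} P. Erd\H os and R. Rado, A partition calculus in set theory,
\emph{Bull. Amer. Math. Soc.} 62 (1956), 427--489.

\bibitem{Keisler} H.~J. Keisler, Models with orderings, in \emph{Logic,
Methodology and Philosophy of Science III}, North-Holland, 1968, 35--62.

\bibitem{RS} A. Ros{\l}anowski and S. Shelah, Borel sets without perfectly many
overlapping translations, \emph{Rep. Math. Logic} 54 (2019), 3--43.

\bibitem{Sh37} S. Shelah, A two-cardinal theorem, \emph{Proc. Amer. Math. Soc.} 48
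(1975), 207--213.

\bibitem{Sh49} S. Shelah, A two-cardinal theorem and a combinatorial theorem,
\emph{Proc. Amer. Math. Soc.} 62 (1977), 134--136.

\bibitem{Sh522} S. Shelah, Borel sets with large squares, \emph{Fund. Math.} 159
(1999), 1--50.

\bibitem{ST} R.~M. Solovay and S. Tennenbaum, Iterated Cohen extensions and
Souslin's problem, \emph{Ann. of Math.} 94 (1971), 201--245.

\bibitem{Vaught} R.~L. Vaught, A L\"owenheim--Skolem theorem for cardinals far
apart, in \emph{The Theory of Models}, North-Holland, 1965, 390--401.

\end{thebibliography}

\end{document}
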